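\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\D}{\mathcal{D}}
\newcommand{\catb}{\mathcal{B}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cidim}{\operatorname{CI-dim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cmd}{\operatorname{cmd}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\ass}{\operatorname{Ass}}
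\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Short proofs of relations between semidualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass classes, complete intersection dimension, derived reflexivity,
semidualizing complexes, tilting complexes}
\subjclass[2020]{13D05, 13D07, 13D09, 13H10}

\begin{abstract}
Frankild, Sather-Wagstaff, and Taylor proved three theorems comparing
semidualizing complexes $B$ and $C$ over a commutative noetherian ring $R$.
We give short, self-contained proofs of all three. To treat the case where
$\rhom_R(B,C)$ has finite complete intersection dimension, we exhibit this
complex as a direct summand of a perfect one; neither completion nor a lifting
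theorem is needed. Over a generically Gorenstein ring, we show that the relevant
Ext-vanishing makes every bilinear form on $\HH_0(B)/\m\HH_0(B)$ symmetric;
this needs neither a reduction to Cohen-Macaulay rings nor a spectral sequence.
\end{abstract}

\maketitle

\section{Introduction} \label{sec01}

A local ring $R$ with a dualizing complex $D$ is Gorenstein exactly when $D$ is
$R$-reflexive. Avramov, Buchweitz, and \c{S}ega~\cite{ABS} asked how much of this
condition can be traded for the vanishing of $\ext^n_R(D,R)$ alone. (B\"ohmler and
Marczinzik~\cite{BM} have recently shown that $\dim(R)+1$ consecutive vanishings
are not enough.) Frankild, Sather-Wagstaff, and Taylor~\cite{FST} took up the
same problem for an arbitrary pair of semidualizing complexes, in the sense of
Christensen~\cite{Ch}. Their main results are~\cite[Theorems 1.3--1.5]{FST}, and
the purpose of this paper is to prove them simply. Terminology is recalled in
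Section~\ref{sec02}.

The first theorem characterizes reflexivity. We prove it in~\ref{pfA}.

\begin{thm} \label{thmA}
For semidualizing $R$-complexes $B$ and $C$, the following are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $B$ is $C$-reflexive;
\item $\rhom_R(B,C)$ is semidualizing;
\item $\rhom_R(B,C)$ is $C$-reflexive;
\item $C$ belongs to the Bass class $\catb_B(R)$.
\end{enumerate}
\end{thm}

The proof of this result in~\cite{FST} is already brief. Ours rests on the same
adjunctions, and we have only condensed it and supplied the lemmas that are quoted
there. The other two theorems are proved by new arguments.

Call an $R$-complex \emph{tilting} if it is semidualizing and has finite
projective dimension, and write $[B]\approx[C]$ when $B\simeq T\lotimes_RC$ for
some tilting complex $T$. The second theorem, proved in~\ref{pfB}, describes this
relation. As in~\cite{FST}, conditions (iii) and (iv) include the requirement
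that $\ext^n_R(B,C)=0$ for $n\gg0$.

\begin{thm} \label{thmB}
For semidualizing $R$-complexes $B$ and $C$, the following are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $[B]\approx[C]$;
\item $\rhom_R(B,C)$ is tilting;
\item $\pd_R(\rhom_R(B,C))<\infty$;
\item $\cidim_R(\rhom_R(B,C))<\infty$;
\item $\catb_B(R)=\catb_C(R)$;
\item $B\in\catb_C(R)$ and $C\in\catb_B(R)$.
\end{enumerate}
\end{thm}

The difficulty here lies in condition (iv). To handle it, the proof in~\cite{FST}
invokes two theorems of Sather-Wagstaff~\cite[(5.1.c), Thm.~F]{SW}: finite
CI-dimension implies $C$-reflexivity, and it can be witnessed by a
quasi-deformation $R\to S\leftarrow Q$ with $Q$ complete. A semidualizing
complex is then lifted to $Q$ by a theorem of Yoshino~\cite{Yo}, and the
conclusion is descended to $R$. We use none of these results. If $M$ is a
semidualizing $S$-complex, then $S\lotimes_QM$ is a direct sum of shifts of $M$,
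for degree reasons. Hence, for semidualizing $S$-complexes $B$ and $C$ with
$\rhom_S(B,C)$ perfect over $Q$, that complex is a direct summand of the perfect
$S$-complex $S\lotimes_Q\rhom_Q(B,C)$. This is the content of Section~\ref{sec04}.

The third theorem extends~\cite[(2.1)]{ABS}, and we prove it in~\ref{pfC}. A ring
is \emph{generically Gorenstein} when its localizations at all associated primes
are Gorenstein.

\begin{thm} \label{thmC}
Let $R$ be a generically Gorenstein local ring with a dualizing complex $D$, and
let $B$ and $C$ be semidualizing $R$-complexes, with
$\inf(B)=\inf(C)=\inf(D)=0$.
\begin{enumerate}[\quad\rm(a)]
\item If $B$ is Cohen-Macaulay and $\ext^n_R(B,\rhom_R(B,D))=0$ for
$1\leq n\leq\dim(R)$, then $B\simeq R$.
\item If $\sup(C)=0$ and $\ext^n_R(\rhom_R(C,D),C)=0$ for
$1\leq n\leq\dim(R)$, then $C\simeq D$.
\end{enumerate}
\end{thm}

The proof in~\cite{FST} first shows that $R$ is Cohen-Macaulay. It then uses a
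spectral sequence to show that $B\otimes_RB$ is torsion-free, and ends with the
symmetric square criterion~\cite[(2.2)]{ABS}. From~\cite{ABS} we take the idea of
interchanging the two tensor factors, but we follow this involution directly to
the residue field. This bypasses all three steps, and it requires vanishing only
for $1\leq n\leq\max\{\depth(R),\dim(R)-\depth(R)\}$.

Our proofs quote no result of~\cite{FST}. They use basic homological algebra
and, for Theorem~\ref{thmC}, the classical properties of dualizing complexes
listed in Fact~\ref{dual}.

\section{Complexes} \label{sec02}

All rings are commutative and noetherian, and $R$ is such a ring.

\begin{defn} \label{notn}
Complexes are graded homologically, $\shift$ is the shift, and $\simeq$ denotes
isomorphism in the derived category $\D(R)$. The numbers $\inf(M)$ and $\sup(M)$
are the infimum and supremum of $\{n\mid\HH_n(M)\neq0\}$, and
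$\ext^n_R(M,N)=\Hom_{\D(R)}(M,\shift^nN)$. We call $M$ \emph{bounded},
\emph{bounded above}, or \emph{bounded below} when its homology is so. It is
\emph{degreewise finite} if every $\HH_n(M)$ is finitely generated,
\emph{homologically finite} if it is also bounded, and \emph{perfect} if it is
homologically finite of finite projective dimension. Set $M^*=\rhom_R(M,R)$.
When $M$ is perfect, so is $M^*$, and $\rhom_R(M,-)\simeq M^*\lotimes_R-$.
\end{defn}

The next two facts are standard; see~\cite[(2.1)]{Fo1}, \cite[(4.4)]{AF},
and~\cite[Appendix A]{AIL}.

\begin{fact} \label{basic}
If $i=\inf(M)$ and $s=\sup(N)$ are finite, then
$$\sup(\rhom_R(M,N))\leq s-i
\quad\text{and}\quad
\HH_{s-i}(\rhom_R(M,N))\cong\Hom_R(\HH_i(M),\HH_s(N)).$$
Suppose also that $M$ and $N$ are degreewise finite. Then so is $\rhom_R(M,N)$,
and for each ring homomorphism $R\to S$ of finite flat dimension, tensor-evaluation
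gives a base change isomorphism in $\D(S)$
$$S\lotimes_R\rhom_R(M,N)\simeq\rhom_S(S\lotimes_RM,S\lotimes_RN).$$
\end{fact}

\begin{fact} \label{poincare}
Let $(R,\m,k)$ be local, and let $M,N\not\simeq0$ be degreewise finite and bounded
below. The Poincar\'e series $\Po_M(t)=\sum_n\dim_k\tor^R_n(k,M)\,t^n$ records the
ranks in a minimal free resolution of $M$. Thus it is a nonzero Laurent series of
order $\inf(M)$, it is a Laurent polynomial exactly when $M$ is perfect, and
$\Po_{M\lotimes_RN}=\Po_M\Po_N$. As the coefficients are nonnegative integers,
$\Po_M\Po_N=1$ forces $\Po_M=t^n$ for some $n$, that is, $M\simeq\shift^nR$.
\end{fact}

\begin{defn} \label{sdc}
We use the homothety, biduality, and evaluation morphisms
\begin{gather*}
\chi_C\colon R\to\rhom_R(C,C),\qquad
\delta^C_M\colon M\to\rhom_R(\rhom_R(M,C),C),\\
\xi^C_M\colon C\lotimes_R\rhom_R(C,M)\to M.
\end{gather*}
A homologically finite complex $C$ is \emph{semidualizing} if $\chi_C$ is an
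isomorphism, and \emph{dualizing} if it also has finite injective dimension.
Let $C$ be semidualizing. A homologically finite complex $M$ is
\emph{$C$-reflexive} if $\rhom_R(M,C)$ is bounded and $\delta^C_M$ is an
isomorphism. The \emph{Bass class} $\catb_C(R)$ consists of the bounded complexes
$M$ such that $\rhom_R(C,M)$ is bounded and $\xi^C_M$ is an isomorphism.

By Fact~\ref{basic}, each localization $C_\p$ is semidualizing, and so is nonzero.
One has $C\in\catb_C(R)$. Also, $R$ is $C$-reflexive, and hence so is every perfect
complex, because reflexivity passes to shifts, cones, and direct summands.
\end{defn}

\begin{defn}[\cite{AGP,SW}] \label{cidim}
A \emph{quasi-deformation} of a local ring $R$ is a pair of local homomorphisms
$R\to S\leftarrow Q$, the first flat and the second surjective with kernel
generated by a $Q$-regular sequence. For a homologically finite complex $X$, the
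\emph{complete intersection dimension} $\cidim_R(X)$ is the infimum of
$\pd_Q(S\lotimes_RX)-\pd_Q(S)$ over all quasi-deformations. For general $R$ it is
the supremum of $\cidim_{R_\m}(X_\m)$ over all maximal ideals $\m$. Taking
$Q=S=R_\m$ shows that $\cidim_R(X)\leq\pd_R(X)$.
\end{defn}

\section{Criteria for Reflexivity} \label{sec03}

Theorem~\ref{thmA} comes down to the following well-known form of Nakayama's
Lemma.

\begin{lem} \label{detect}
Let $C$ be a semidualizing $R$-complex and $\alpha$ a morphism between degreewise
finite complexes. Then $\alpha$ is an isomorphism in each of these cases:
\begin{enumerate}[\quad\rm(a)]
\item both complexes are bounded above and $\rhom_R(C,\alpha)$ is an isomorphism;
\item both complexes are bounded below and $\rhom_R(\alpha,C)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ and $N$ be degreewise finite, with $M$ bounded below and $N$ bounded
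above, and suppose that $M_\m\not\simeq0\not\simeq N_\m$ for some maximal ideal
$\m$. It suffices to show that $\rhom_R(M,N)\not\simeq0$, for we can then take
$M$ and $N$ to be $C$ and the cone of $\alpha$, in the appropriate order.

Let $K$ be the Koszul complex on a set of generators of $\m$. By Nakayama's Lemma
over $R_\m$, applied one generator at a time, $K\otimes_RM$ and $K\otimes_RN$ have
nonzero homology. Their homology modules are $R/\m$-vector spaces, so
Fact~\ref{basic} gives
\[0\not\simeq\rhom_R(K\otimes_RM,K\otimes_RN)\simeq
K^*\lotimes_RK\lotimes_R\rhom_R(M,N).\qedhere\]
\end{proof}

\begin{para} \label{pfA}
\emph{Proof of Theorem~\ref{thmA}.}
Write $(-)^\dagger=\rhom_R(-,C)$, and set $X=B^\dagger$, $\delta=\delta^C_B$, and
$\xi=\xi^B_C$. Every condition requires $X$ to be homologically finite, so we
assume that it is.

(i)$\iff$(ii)$\iff$(iv). The adjunction isomorphisms
$$\rhom_R(B,X^\dagger)\simeq\rhom_R(X,X)\simeq(B\lotimes_RX)^\dagger$$
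match the classes $\delta$, $\id_X$, and $\xi$ in $\HH_0$. A morphism out of $R$
is determined by the image of $1$ in $\HH_0$, so they identify the three morphisms
$$\rhom_R(B,\delta)\circ\chi_B,\qquad\chi_X,\qquad\xi^\dagger\circ\chi_C.$$
As $\chi_B$ and $\chi_C$ are isomorphisms, Lemma~\ref{detect} shows that if one of
$\delta$, $\chi_X$, $\xi$ is an isomorphism, then all three are.

(i)$\iff$(iii). Either condition makes $X^\dagger$ homologically finite. Given
this, the identity $\delta^\dagger\circ\delta^C_X=\id_X$ and
Lemma~\ref{detect}(b) show that $\delta^C_X$ is an isomorphism if and only if
$\delta$ is. \qed
\end{para}

The first step above merges the two diagrams in~\cite[(3.4), (3.6)]{FST}. The
second is the argument of Avramov, Iyengar, and Lipman~\cite[(2.1), (2.2)]{AIL}.

\section{Splitting along a Quasi-deformation} \label{sec04}

This section contains everything we need about complete intersection dimension.

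\begin{lem} \label{split}
Let $S=Q/(\x)$, where $\x=x_1,\ldots,x_c$ is a $Q$-regular sequence. If $M$ is a
bounded $S$-complex with $\ext^n_S(M,M)=0$ for all $n\geq2$, then in $\D(S)$ one has
$$S\lotimes_QM\simeq\bigoplus_{q=0}^c\shift^qM^{\binom{c}{q}}.$$
\end{lem}

\begin{proof}
We may assume that $M_p=0$ for $|p|\gg0$. Let $F$ be a Cartan--Eilenberg
resolution of $M$ over $Q$; see~\cite[\S5.7]{We}. This is a double complex with
finitely many nonzero columns, whose $p$th column is a projective resolution of
$M_p$ and whose total complex is a projective resolution of $M$. The $p$th column
of $S\otimes_QF$ has homology $\tor^Q_q(S,M_p)$ in vertical degree $q$. Computing
with the Koszul resolution of $S$ gives
$\tor^Q_q(S,-)\cong(-)^{\binom{c}{q}}$ as functors on $S$-modules.

Truncate each column of $S\otimes_QF$, keeping the terms in vertical degrees above
$q$ and the cycles in vertical degree $q$, and let $W^q$ be the total complex of
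the result. Then $W^0\simeq S\lotimes_QM$ and $W^{c+1}\simeq0$. The natural map
$W^q/W^{q+1}\to\shift^qM^{\binom{c}{q}}$ is a quasi-isomorphism, since it is one on
every column. So there are exact triangles in $\D(S)$
$$W^{q+1}\longrightarrow W^q\longrightarrow\shift^qM^{\binom{c}{q}}
\xrightarrow{\ \partial\ }\shift W^{q+1}.$$
By descending induction, assume that
$W^{q+1}\simeq\bigoplus_{i>q}\shift^iM^{\binom{c}{i}}$. The components of $\partial$
lie in the modules $\ext_S^{i+1-q}(M,M)$ with $i>q$, and these vanish. Hence
$\partial=0$ and the triangle splits.
\end{proof}

\begin{prop} \label{perfect}
Let $R$ be local, and let $M$ and $N$ be homologically finite $R$-complexes with
$\ext^n_R(M,M)=0=\ext^n_R(N,N)$ for all $n\geq2$. If $X=\rhom_R(M,N)$ is
homologically finite and $\cidim_R(X)<\infty$, then $X$ is perfect.
\end{prop}

\begin{proof}
Choose a quasi-deformation $R\to S\leftarrow Q$ such that $S\lotimes_RX$ is
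perfect over $Q$. Flat local base change commutes with the derived Hom complexes
in the statement and preserves Poincar\'e series. So we may assume that $R=S$
and that $X$ is perfect over $Q$.

By Lemma~\ref{split}, the complex
$\rhom_Q(M,N)\simeq\rhom_S(S\lotimes_QM,N)$ is a finite direct sum of shifts of
$X$, so it is perfect over $Q$. Therefore the complex
$$S\lotimes_Q\rhom_Q(M,N)\simeq\rhom_S(S\lotimes_QM,S\lotimes_QN)$$
is perfect over $S$; the isomorphism is from Fact~\ref{basic}. By
Lemma~\ref{split} again, it has $\rhom_S(M,N)=X$ as a direct summand in $\D(S)$.
Thus $X$ is perfect.
\end{proof}

\begin{disc} \label{credit}
The filtration in Lemma~\ref{split} is the one behind the change of rings spectral
sequence. Dwyer, Greenlees, and Iyengar~\cite{DGI} exploit the fact that
$S\lotimes_QM$ is finitely built from $M$. Splitting $M$ off this complex is a
version of the weak liftings of Auslander, Ding, and Solberg~\cite{ADS} and
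Yoshino~\cite{Yo}, and of the na\"ive liftings of Nasseh, Ono, and
Yoshino~\cite{NOY}. So we claim no novelty for the lemma; our point is that it can
replace an actual lifting. When $M=R$ and $N$ is a module,
Proposition~\ref{perfect} follows from a theorem of Avramov and
Buchweitz~\cite[(4.2)]{AB}. Ghosh and Samanta~\cite{GS} obtain related results on
Hom modules of finite CI-dimension, in part by completing and lifting.
\end{disc}

\section{Criteria for Equivalence} \label{sec05}

We first record the usual local description of tilting complexes;
compare~\cite[(4.4), (4.5)]{FST}.

\begin{lem} \label{tilt}
A homologically finite $R$-complex $T$ is tilting if and only if $T_\m$ is
isomorphic to a shift of $R_\m$ for every maximal ideal $\m$. In this case
$\xi^T_Y$ is an isomorphism for every complex $Y$, and $T^*$ is tilting with
$T\lotimes_RT^*\simeq R$.
\end{lem}

\begin{proof}
If $T$ is tilting, then $R\simeq\rhom_R(T,T)\simeq T^*\lotimes_RT$, so each $T_\m$
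is a shift of $R_\m$ by Fact~\ref{poincare}. Conversely, assume that each $T_\m$ is
a shift of $R_\m$, and resolve $T$ by a complex $F$ of finitely generated free
modules. The cokernel of $F_{s+1}\to F_s$, for $s=\sup(T)$, is locally free and so
projective. Hence $T$ is perfect, and $\rhom_R(T,-)$ commutes with localization.
The morphisms $\chi_T$ and $\xi^T_Y$ are then isomorphisms because they are so
locally, and $T^*$ is locally a shift of $R$. Finally, take $Y=R$.
\end{proof}

\begin{para} \label{pfB}
\emph{Proof of Theorem~\ref{thmB}.}
Set $X=\rhom_R(B,C)$. We prove
$$\text{(i)}\implies\text{(v)}\implies\text{(vi)}\implies\text{(ii)}
\implies\text{(iii)}\implies\text{(iv)}\implies\text{(i)}.$$
Of these, (v)$\implies$(vi) and (ii)$\implies$(iii)$\implies$(iv) are immediate
from Section~\ref{sec02}.

(i)$\implies$(v). Let $B\simeq C\lotimes_RT$ with $T$ tilting. Given a bounded
complex $M$, set $Y=\rhom_R(C,M)$. Then $\rhom_R(B,M)\simeq\rhom_R(T,Y)$, and
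$\xi^B_M$ is identified with $\xi^C_M\circ(C\lotimes_R\xi^T_Y)$. By
Lemma~\ref{tilt}, the morphism $\xi^T_Y\colon T\lotimes_R\rhom_R(T,Y)\to Y$ is an
isomorphism. So $\xi^B_M$ is an isomorphism exactly when $\xi^C_M$ is, and, as $T$
is perfect, $\rhom_R(T,Y)$ is bounded exactly when $Y$ is.

(vi)$\implies$(ii). The complexes $X$ and $Y=\rhom_R(C,B)$ are homologically
finite, and $B\simeq C\lotimes_RY\simeq B\lotimes_RX\lotimes_RY$. Localize at a
maximal ideal $\m$, take Poincar\'e series, and cancel $\Po_{B_\m}$ to get
$\Po_{X_\m}\Po_{Y_\m}=1$. So $X_\m$ is a shift of $R_\m$, and $X$ is tilting by
Lemma~\ref{tilt}.

(iv)$\implies$(i). Let $\m$ be a maximal ideal. Proposition~\ref{perfect} shows that
$X_\m\simeq\rhom_{R_\m}(B_\m,C_\m)$ is perfect, hence $C_\m$-reflexive. By
Theorem~\ref{thmA} over $R_\m$, the complex $X_\m$ is semidualizing and
$(\xi^B_C)_\m$ is an isomorphism. Thus $X_\m$ is tilting, and so is a shift of
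$R_\m$. As $\m$ was arbitrary, $X$ is tilting and $B\lotimes_RX\simeq C$.
Lemma~\ref{tilt} now gives $B\simeq X^*\lotimes_RC$ with $X^*$ tilting. \qed
\end{para}

\section{Ext-vanishing over Generically Gorenstein Rings} \label{sec06}

In this section $(R,\m,k)$ is a local ring with a dualizing complex $D$ such that
$\inf(D)=0$. We set $d=\depth(R)$ and $(-)^\vee=\rhom_R(-,D)$. For a
homologically finite complex $M\not\simeq0$, set $\cmd(M)=\dim_R(M)-\depth_R(M)$;
the complex is \emph{Cohen-Macaulay} if $\cmd(M)=0$.

\begin{fact} \label{dual}
One has $k^\vee\simeq\shift^{-d}k$. Every homologically finite complex
$M\not\simeq0$ is $D$-reflexive and satisfies $\sup(M^\vee)-\inf(M^\vee)=\cmd(M)$.
In particular, $\sup(D)=\cmd(R)$. See~\cite[(V.2.1), (V.3.4)]{Ha},
\cite[(3.14)]{Fo2}, and~\cite[(1.1)]{ABS}.
\end{fact}

\begin{disc} \label{dualsdc}
Let $M$ be semidualizing. Since $M$ is $D$-reflexive, Theorem~\ref{thmA} shows that
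$M^\vee$ is semidualizing and $M\lotimes_RM^\vee\simeq D$. Fact~\ref{poincare}
then gives $\inf(M^\vee)=-\inf(M)$. If $R$ is Gorenstein, then we can take $D=R$,
and the same fact shows that $M$ is a shift of $R$.
\end{disc}

Both parts of Theorem~\ref{thmC} follow from the next result.

\begin{prop} \label{flip}
Assume that $R$ is generically Gorenstein. Let $C$ be a semidualizing $R$-module,
and set $B=C^\vee$. If $\ext^n_R(B,C)=0$ for $1\leq n\leq\max\{d,\cmd(R)\}$, then
$B\simeq R$.
\end{prop}

\begin{proof}
The complex $B$ is semidualizing, with $\inf(B)=0$ and
$\sup(B)\leq\sup(D)=\cmd(R)$. Fix $\p\in\ass(R)$. By Remark~\ref{dualsdc} over the
Gorenstein ring $R_\p$, we have $C_\p\cong R_\p$ and $B_\p\simeq\shift^jR_\p$ with
$0\leq j\leq\cmd(R)$. Then $\ext^j_R(B,C)_\p\cong R_\p\neq0$, so $j=0$. That is,
\begin{equation} \label{generic} \tag{\ref{flip}.1}
B_\p\simeq R_\p\qquad\text{for all $\p\in\ass(R)$.}
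\end{equation}

Set $L=\HH_0(B)$ and $G=(B\lotimes_RB)^\vee\simeq\rhom_R(B,C)$, and let $\tau$ be
the involution of $G$ induced by interchanging the two copies of $B$. By
Fact~\ref{basic} we have $\sup(G)\leq0$, and $H=\HH_0(G)$ is isomorphic to
$\Hom_R(L,C)$. The formula $\ass\Hom_R(M,N)=\supp(M)\cap\ass(N)$ gives
$$\ass(H)\subseteq\ass(C)=\ass(\Hom_R(C,C))=\ass(R).$$
At each of these primes $\tau$ localizes to the identity, by~\eqref{generic}.
Hence $\tau$ acts as the identity on $H$.

The truncation morphism $H\to G$ commutes with $\tau$. By hypothesis its cone $G'$
has $\sup(G')<-d$, so $\ext^d_R(k,G')=0$ and the map
$\ext^d_R(k,H)\to\ext^d_R(k,G)$ is onto. Hence $\tau$ acts as the identity on
$$\ext^d_R(k,G)\cong\ext^d_R(B\lotimes_RB,k^\vee)
\cong\ext^0_R(B\lotimes_RB,k)\cong\Hom_R(L\otimes_RL,k).$$
These isomorphisms are natural in $B\lotimes_RB$. The last module is the space of
bilinear forms on the $k$-vector space $L/\m L$, and $\tau$ acts on it by
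transposition. So every such form is symmetric, which forces
$\dim_k(L/\m L)\leq1$.

Thus $L$ is cyclic. Its annihilator vanishes at every associated prime of $R$,
by~\eqref{generic}, so $L\cong R$. The truncation morphism $B\to L$ therefore
splits, and $B\simeq R\oplus B'$ with $\HH_0(B')=0$. But $B'\simeq\rhom_R(R,B')$ is
a direct summand of $\rhom_R(B,B)\simeq R$, so $B'\simeq0$.
\end{proof}

\begin{para} \label{pfC}
\emph{Proof of Theorem~\ref{thmC}.}
Note that $\max\{d,\cmd(R)\}\leq\dim(R)$.

(a) By Remark~\ref{dualsdc}, the complex $B^\vee$ is semidualizing with
$\inf(B^\vee)=0$, and Fact~\ref{dual} gives $\sup(B^\vee)=\cmd(B)=0$. So $B^\vee$ is
isomorphic to a module, and Proposition~\ref{flip} applied to this module yields
$B\simeq B^{\vee\vee}\simeq R$.

(b) Here $C$ is isomorphic to a module. Proposition~\ref{flip} yields
$C^\vee\simeq R$, and so $C\simeq C^{\vee\vee}\simeq D$. \qed
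\end{para}

\end{document}
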